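\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\wt}{\widetilde}
\begin{document}

\title{The Mean Field Games System With Finitely Many Measurements:\\ Carleman Estimates, Lipschitz Stability and Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The second order mean field games system (MFGS) is considered without any monotonicity condition. Its solution is known to be Lipschitz stable if the whole initial value function is added to the conventional data. It is proved here that finitely many numbers, such as local averages of that function, are enough. They can be chosen from a priori bounds alone. For a quadratic Hamiltonian and value functions with bounded second derivatives, $C\beta^{-3n/2}$ measurements give the Lipschitz constant $e^{C/\beta^2}$, where $\beta$ is the viscosity and $n$ is the dimension. For general Hamiltonians and weak solutions, $e^{C/\beta}$ measurements give the constant $\exp(e^{C/\beta})$. For $n\ge2$, all four bounds are optimal as $\beta\to0$, up to the value of $C$. The upper bounds follow from a Carleman estimate and a quasi-Carleman estimate. The lower bounds follow from explicit pairs of solutions.
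\end{abstract}

\section{Introduction}

Klibanov \cite{K} proved that the value function $u$ and the density $p$ of a mean field game depend Lipschitz continuously on the three functions $u(\cdot,T)$, $p(\cdot,0)$ and $u(\cdot,0)$. The first two are the conventional data of the mean field games system (MFGS). The third one is interpreted in \cite{K} as the outcome of a poll of the players. An actual poll, however, produces a finite list of numbers. We prove that such a list already gives Lipschitz stability and uniqueness, with no discretization error in the estimate. We also find how long the list has to be and how large the Lipschitz constant is.

Mean field games go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. The MFGS describes Nash equilibria of a continuum of players. It couples a backward Bellman equation with a forward Fokker--Planck equation. Without monotonicity or smallness conditions, the conventional data may correspond to several equilibria \cite{BF,BC,Ci}. Additional data are then needed to tell them apart.

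Several kinds of such data have been studied. Briani and Cardaliaguet \cite{BC} proved uniqueness when $\nabla u(\cdot,0)$ is given. Klibanov and Averboukh \cite{KA} proved Lipschitz stability when $p(\cdot,T)$ is given. Klibanov, Li and Liu \cite{KLL} proved H\"older stability when only the two initial, or only the two terminal, conditions are given. Liu and Yamamoto \cite{LY} obtained estimates in stronger norms, allowed $L_2$-bounded interactions, and noted that their method covers the data of \cite{K}. Observations made during the whole game on a part of the domain or of its boundary are treated in \cite{ILY,LY}. In each of these works the additional information is infinite dimensional. To our knowledge, neither finitely many measurements nor optimal constants have been obtained for this problem.

Our results are summarized below. Here $\beta\in(0,1]$ is the viscosity, and $C$ does not depend on $\beta$.
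\begin{center}
\begin{tabular}{lcc}
\hline
Class of problems & Measurements & Lipschitz constant\\ \hline
(a) general Hamiltonian; $\nabla u,p$ bounded & $e^{C/\beta}$ & $\exp(e^{C/\beta})$\\
(b) quadratic Hamiltonian; $D^2u$ bounded too & $C\beta^{-3n/2}$ & $e^{C/\beta^2}$\\ \hline
\end{tabular}
\end{center}
Line (a) contains Theorem 4.1 of \cite{K}. It also removes the a priori bounds on $u$, $\Delta u$ and $\nabla p$ used there, and it measures the error in $u(\cdot,T)$ in $L_2$ instead of $H^1$. For $n\ge2$ we show that every entry of the table is optimal as $\beta\to0$, up to the value of $C$. The number of measurements cannot be reduced by using continuous nonlinear ones. The constant cannot be reduced even if all of $u(\cdot,0)$ is known. The examples for line (b) are systems of exactly the form studied in \cite{K}.

Three difficulties have to be overcome:
\begin{enumerate}
\item The unmeasured part of $u(\cdot,0)$ is infinite dimensional, and it has to be controlled by the equations.
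\item The Fokker--Planck equation contains second derivatives of $u$. Treating them, or the drift, as ordinary perturbations does not give the exponents of line (b).
\item The lower bounds require two exact equilibria whose difference starts at a very high frequency, although their terminal conditions coincide.
\end{enumerate}

We use several known ideas. Pairing a Carleman estimate with a quasi-Carleman estimate is the scheme of \cite{KA,K}. Convex weights in time go back to Lions and Malgrange \cite{LM}, and the different roles of bounded and Lipschitz drifts are familiar from lower bounds for parabolic equations \cite{Po,MD}. The inequality which defines our polls comes from the theory of determining functionals \cite{FP,CJT}. Finitely many measurements are known to suffice in many inverse problems whose unknown is assumed to lie in a finite dimensional subspace \cite{AS}; we make no such assumption. Our examples pass from one Fourier mode to the next, as in Meshkov's construction \cite{Me} and its real valued version \cite{FK}. Krymskii, Logunov and Pagano \cite{KLP} and Rowan \cite{R} alternated two coordinate directions to obtain double exponential decay for a single parabolic equation. Our example for line (a) adapts Rowan's use of a bounded divergence free drift. The Borsuk--Ulam theorem is used as in the theory of nonlinear widths \cite{DHM}.

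\medskip
\textbf{Remark 1.1.} \emph{In both the upper and the lower bounds, one set of measurements has to serve all systems with the given a priori bounds. Measurements designed for one particular system may be fewer. We prove no lower bounds for $n=1$.}

\medskip
The problem is formulated in section 2. The two weighted estimates are derived in section 3. Stability and uniqueness are proved in section 4, and optimality in section 5.

\section{Statement of the Problem}

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain with outward normal $\mathbf n$. Let $\beta,T>0$, $Q_T=\Omega\times(0,T)$ and $S_T=\partial\Omega\times(0,T)$. All functions are real. The norm and the scalar product of $L_2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $u(t)$ stands for $u(\cdot,t)$. We consider the MFGS
\begin{gather}
u_t+\beta\Delta u+H(x,t,\nabla u)+F(t,p(t))=0\quad\text{in }Q_T,\label{hj}\\
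p_t-\beta\Delta p+\nabla\cdot\big(pH_\xi(x,t,\nabla u)\big)=0\quad\text{in }Q_T,\label{fp}\\
\nabla u\cdot\mathbf n=0,\qquad \big(\beta\nabla p-pH_\xi(x,t,\nabla u)\big)\cdot\mathbf n=0\quad\text{on }S_T.\label{bc}
\end{gather}
The Hamiltonian $H(x,t,\xi)$ is measurable in $(x,t)$ and $C^2$ in $\xi$. The interaction $F(t,\cdot):L_2(\Omega)\to L_2(\Omega)$ is measurable in $t$, and $H(\cdot,\cdot,0),F(\cdot,0)\in L_2(Q_T)$. We fix numbers $N_0>0$ and $N\ge\max(1,\beta)$ such that
\begin{equation}\label{hyp}
|H_\xi|\le N,\quad N_0|H_{\xi\xi}|\le N\quad\text{for }|\xi|\le N_0,\qquad
\|F(t,p_1)-F(t,p_2)\|\le N\|p_1-p_2\|,
\end{equation}
where $|H_{\xi\xi}|$ is the operator norm. The system of \cite{K} is the case
\begin{equation}\label{kl}
H=\frac{\varkappa^2(x)}2|\xi|^2,\qquad F(t,p)(x)=G\Big(x,t,\int_\Omega K(x,y)p(y)\,dy,\ p(x)\Big),
\end{equation}
where $\varkappa\in C^1(\overline\Omega)$, the kernel $K$ is bounded, and $G(x,t,y,z)$ has bounded derivatives $G_y,G_z$. It satisfies \eqref{hyp}, and for it \eqref{bc} are the zero Neumann conditions.

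Put
\begin{gather*}
\mathcal W=L_2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)^*)\subset C([0,T];L_2(\Omega)),\\
\|v\|_*^2=\max_{[0,T]}\|v(t)\|^2+\int_0^T\|\nabla v(t)\|^2dt.
\end{gather*}
An \emph{admissible solution} is a weak solution $(u,p)\in\mathcal W\times\mathcal W$ of \eqref{hj}--\eqref{bc}, with test functions in $H^1(\Omega)$, such that $|\nabla u|\le N_0$ and $|p|\le N_0$ almost everywhere.

A \emph{poll of resolution $h$} is a bounded linear map $\M:L_2(\Omega)\to\mathbb R^m$ such that
\begin{equation}\label{poll}
\|w\|^2\le|\M w|^2+h^2\|\nabla w\|^2,\qquad\forall w\in H^1(\Omega).
\end{equation}
Here are two examples.
\begin{enumerate}
\item \emph{Local averages.} Let $\Omega$ be convex. Cut it by a cubic grid into convex cells $\Omega_1,\dots,\Omega_m$ of diameter at most $\pi h$, and put $(\M w)_j=|\Omega_j|^{-1/2}\int_{\Omega_j}w\,dx$. The Poincar\'e constant of a convex domain is at most its diameter divided by $\pi$ (the Payne--Weinberger inequality, see \cite{Be}). This gives \eqref{poll}.
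\item \emph{Fourier coefficients.} For any $\Omega$, let $\M w$ list the coefficients of $w$ along the orthonormal Neumann eigenfunctions of $-\Delta$ with eigenvalues below $h^{-2}$. Parseval's identity gives \eqref{poll}.
\end{enumerate}
In both examples
\begin{equation}\label{count}
|\M w|\le\|w\|,\qquad m\le C(\Omega)(1+h^{-n}).
\end{equation}
In the second one the bound for $m$ is Weyl's law.

\medskip
\textbf{Finite Measurement Problem.} \emph{Find a poll $\M$ such that every admissible solution depends Lipschitz continuously on $u(T)$, $p(0)$ and $\M u(0)$. Determine how large the number $m$ and the Lipschitz constant must be.}

\section{Carleman Estimates}

Let $0<\Lambda\le\lambda$ be two parameters. Define the Carleman Weight Function $\varphi$ by
\begin{equation}\label{cwf}
\varphi(t)=\exp\Big(-2\int_0^t\gamma(\tau)\,d\tau\Big),\qquad
\gamma(t)=\lambda e^{3\Lambda(T-t)}+\lambda^2\int_0^{T-t}e^{3\Lambda\tau}d\tau .
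\end{equation}
Then on $[0,T]$
\begin{equation}\label{gam}
\gamma'=-3\Lambda\gamma-\lambda^2,\qquad
\lambda\le\gamma\le\Gamma:=(\lambda+\lambda^2T)e^{3\Lambda T},\qquad e^{-2\Gamma T}\le\varphi\le1 .
\end{equation}
Both estimates involve the quantity
\[
I(v)=\int_0^T\Big(\|v\|^2+\frac\beta\gamma\|\nabla v\|^2\Big)\varphi\,dt .
\]

\subsection{The Carleman estimate for the operator $\partial_t+\beta\Delta+b\cdot\nabla$}

Let $D(\Delta)$ be the domain of the Neumann Laplacian in $L_2(\Omega)$, and let
\[
\mathcal V=H^1(0,T;L_2(\Omega))\cap L_2(0,T;D(\Delta)).
\]
We recall two standard facts, which follow from eigenfunction expansions. First, $\mathcal V\subset C([0,T];H^1(\Omega))$, and $\frac d{dt}\|\nabla v\|^2=-2(v_t,\Delta v)$ for $v\in\mathcal V$. Second, if $v\in\mathcal W$ is a weak Neumann solution of $v_t+\beta\Delta v=f\in L_2(Q_T)$ with $v(T)=0$, then $v\in\mathcal V$.

Let $b$ be a bounded vector field in $Q_T$. We call $\Lambda>0$ a \emph{drift bound} for $b$ if $b=b^{(1)}+b^{(2)}$, where $b^{(1)}$ is Lipschitz in $x$, $b^{(1)}\cdot\mathbf n=0$ on $S_T$, and
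\begin{equation}\label{drift}
3\sup_{Q_T}|Db^{(1)}|+\frac2\beta\sup_{Q_T}|b^{(2)}|^2\le\Lambda,\qquad |Db|:=\sum_{i,j}|\partial_{x_i}b_j| .
\end{equation}
If $b^{(1)}\ne0$, we also require that $\Omega$ be convex or of class $C^2$, so that $D(\Delta)\subset H^2(\Omega)$.

\medskip
\textbf{Theorem 3.1.} \emph{Let $\Lambda$ be a drift bound for $b$, let $\lambda\ge\Lambda$, and let $P=\partial_t+\beta\Delta+b\cdot\nabla$. Then every $v\in\mathcal V$ with $v(T)=0$ satisfies}
\begin{equation}\label{carl}
2\int_0^T\|Pv\|^2\varphi\,dt\ \ge\ \frac{\lambda^2}4I(v)+\beta\|\nabla v(0)\|^2-\gamma(0)\|v(0)\|^2 .
\end{equation}

The last two terms form a quadratic form in $v(0)$ with only finitely many negative directions. This is why a finite poll will suffice.

\medskip
\textbf{Proof.} Put $w=\varphi^{1/2}v$ and $Sw=\beta\Delta w+\gamma w$. Then
\[
\varphi^{1/2}Pv=w_t+b\cdot\nabla w+Sw .
\]
The function $E(t)=(Sw,w)=\gamma\|w\|^2-\beta\|\nabla w\|^2$ is absolutely continuous, and
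\begin{align}
E'&=\gamma'\|w\|^2+2(w_t,Sw)\notag\\
&\le\gamma'\|w\|^2+2\|Pv\|^2\varphi-\tfrac32\|Sw\|^2-2(b\cdot\nabla w,Sw).\label{E1}
\end{align}
Also,
\begin{equation}\label{grad}
\beta\|\nabla w\|^2=\gamma\|w\|^2-(Sw,w)\le2\gamma\|w\|^2+\frac1{4\gamma}\|Sw\|^2 .
\end{equation}

We now estimate the drift term. Since $b^{(1)}\cdot\mathbf n=\nabla w\cdot\mathbf n=0$, integration by parts gives
\[
2(b^{(1)}\cdot\nabla w,Sw)=-2\beta\int_\Omega\sum_{i,j}\partial_{x_i}b^{(1)}_j\,w_{x_i}w_{x_j}\,dx+\int_\Omega(\nabla\cdot b^{(1)})\big(\beta|\nabla w|^2-\gamma w^2\big)dx .
\]
For the other part, $2|(b^{(2)}\cdot\nabla w,Sw)|\le\frac12\|Sw\|^2+2\sup|b^{(2)}|^2\|\nabla w\|^2$. By \eqref{drift}, \eqref{grad} and $\Lambda\le\gamma$,
\[
2|(b\cdot\nabla w,Sw)|\le\tfrac12\|Sw\|^2+\Lambda\big(\beta\|\nabla w\|^2+\gamma\|w\|^2\big)\le\tfrac34\|Sw\|^2+3\Lambda\gamma\|w\|^2 .
\]
Substitute this in \eqref{E1} and use the equation for $\gamma$ in \eqref{gam}. We get
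\begin{equation}\label{E2}
E'+\lambda^2\|w\|^2+\tfrac34\|Sw\|^2\le2\|Pv\|^2\varphi .
\end{equation}
By \eqref{grad} and $\lambda\le\gamma$,
\[
\frac{\lambda^2}4\Big(\|w\|^2+\frac\beta\gamma\|\nabla w\|^2\Big)\le\frac34\lambda^2\|w\|^2+\frac1{16}\|Sw\|^2 .
\]
Since $E(T)=0$ and $w(0)=v(0)$, integrating \eqref{E2} over $(0,T)$ gives \eqref{carl}. $\square$

\subsection{The quasi-Carleman estimate}

As in \cite{K}, the second estimate has two test functions. We derive it in a negative Sobolev norm, so that no coefficient is differentiated.

\medskip
\textbf{Theorem 3.2.} \emph{Let $N\ge\beta$ and $\lambda\ge2N^2/\beta$. Let $v,q\in\mathcal W$, and let $g$ be a vector field with $|g|\le N(|q|+|\nabla v|)$. Suppose that, for almost all $t$,}
\begin{equation}\label{weak}
\langle q_t,\psi\rangle+\beta(\nabla q,\nabla\psi)=(g,\nabla\psi),\qquad\forall\psi\in H^1(\Omega).
\end{equation}
\emph{Then}
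\begin{equation}\label{quasi}
\int_0^T\|q\|^2\varphi\,dt\le\frac{2N^2}{\beta^2}I(v)+\frac1\beta\|q(0)\|^2 .
\end{equation}

\textbf{Proof.} Let $\psi=(1-\Delta)^{-1}q$, where $\Delta$ is the Neumann Laplacian. Put
\[
E(t)=(q,\psi)=\|\psi\|^2+\|\nabla\psi\|^2\le\|q\|^2 .
\]
This is the squared norm of $q$ in $H^1(\Omega)^*$. Hence $E'=2\langle q_t,\psi\rangle$. Since $(\nabla q,\nabla\psi)=\|q\|^2-E$, equation \eqref{weak} gives
\[
E'+2\beta\|q\|^2=2\beta E+2(g,\nabla\psi)\le(2\beta+\gamma)E+\frac{2N^2}\gamma\big(\|q\|^2+\|\nabla v\|^2\big).
\]
We have $\gamma\ge2N^2/\beta\ge2\beta$ and $\varphi'=-2\gamma\varphi$. Therefore
\[
(\varphi E)'+\beta\|q\|^2\varphi\le\frac{2N^2}\gamma\|\nabla v\|^2\varphi .
\]
Integrate over $(0,T)$ and divide by $\beta$. $\square$

\section{Lipschitz Stability and Uniqueness}

For two admissible solutions $(u_1,p_1)$ and $(u_2,p_2)$, put $\wt u=u_1-u_2$, $\wt p=p_1-p_2$ and
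\begin{equation}\label{b}
b(x,t)=\int_0^1H_\xi\big(x,t,\nabla u_2+\tau\nabla\wt u\big)\,d\tau .
\end{equation}
By \eqref{hyp}, $|b|\le N$. Taking $b^{(1)}=0$, we see that $\Lambda=2N^2/\beta$ is always a drift bound for $b$. From now on
\begin{equation}\label{lam}
\lambda=\frac{12N^2}\beta,\qquad \Gamma=(\lambda+\lambda^2T)e^{3\Lambda T}.
\end{equation}

\medskip
\textbf{Theorem 4.1.} \emph{Assume \eqref{hyp}, and let $(u_1,p_1)$, $(u_2,p_2)$ be admissible solutions of \eqref{hj}--\eqref{bc}. Let $\Lambda=2N^2/\beta$, or let $\Lambda\le\lambda$ be any other drift bound for the field \eqref{b}. Let $\M$ be a poll of resolution}
\begin{equation}\label{h}
h\le\sqrt{\beta/\Gamma}.
\end{equation}
\emph{Then, with a number $C=C(N,T)$,}
\begin{equation}\label{main}
\|\wt u\|_*+\|\wt p\|_*\le C\,\Gamma^3e^{\Gamma T}\Big(\|\wt u(T)\|+\|\wt p(0)\|+|\M\wt u(0)|\Big).
\end{equation}
\emph{In particular, if the two solutions have the same $u(T)$, $p(0)$ and $\M u(0)$, then they coincide.}

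\medskip
\textbf{Proof.} Let $\delta$ be the sum in parentheses in \eqref{main}. The letter $C$ denotes numbers depending only on $N$ and $T$. Note that $N^2/\beta\ge1$ and $\Gamma\ge\max(1,1/\beta)$.

Subtract the equations for the two solutions. With $P$ as in Theorem 3.1,
\begin{equation}\label{du}
P\wt u=F(t,p_2)-F(t,p_1),\qquad\text{so that}\quad\|P\wt u\|\le N\|\wt p\| .
\end{equation}
The function $q=\wt p$ satisfies \eqref{weak} with
\begin{equation}\label{dp}
\begin{gathered}
g=\wt p\,H_\xi(x,t,\nabla u_1)+p_2\big(H_\xi(x,t,\nabla u_1)-H_\xi(x,t,\nabla u_2)\big),\\
|g|\le N(|\wt p|+|\nabla\wt u|).
\end{gathered}
\end{equation}

First we remove the terminal value. Using the Neumann heat semigroup, put
\[
z(t)=\frac tT\,e^{\beta(T-t)\Delta}\wt u(T),\qquad v=\wt u-z .
\]
We have $\|z\|\le\delta$, $\|z_t+\beta\Delta z\|\le\delta/T$ and $\int_0^T\|\nabla z\|^2dt\le\delta^2/(2\beta)$. Hence
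\begin{equation}\label{z}
I(z)\le C\delta^2,\qquad\int_0^T\|Pz\|^2dt\le C\Gamma\delta^2 .
\end{equation}
Next, $v(T)=0$ and $v_t+\beta\Delta v\in L_2(Q_T)$. Thus $v\in\mathcal V$, and $v(0)=\wt u(0)\in H^1(\Omega)$.

By \eqref{poll} and \eqref{h},
\[
\gamma(0)\|v(0)\|^2\le\Gamma|\M\wt u(0)|^2+\beta\|\nabla v(0)\|^2 .
\]
The gradient term here is cancelled by the one in \eqref{carl}. So Theorem 3.1, \eqref{du} and \eqref{z} give
\begin{equation}\label{c1}
\frac{36N^4}{\beta^2}I(v)\le4N^2\int_0^T\|\wt p\|^2\varphi\,dt+C\Gamma\delta^2 .
\end{equation}
Apply Theorem 3.2 to $\wt u$ and $\wt p$. Since $I(\wt u)\le2I(v)+2I(z)$,
\begin{equation}\label{c2}
\int_0^T\|\wt p\|^2\varphi\,dt\le\frac{4N^2}{\beta^2}\big(I(v)+I(z)\big)+\frac{\delta^2}\beta .
\end{equation}
Substitute \eqref{c2} in \eqref{c1}. The resulting term $16N^4\beta^{-2}I(v)$ is absorbed by the left hand side. Dividing by $N^4/\beta^2\ge1$, we find $I(v)\le C\Gamma\delta^2$, and therefore $I(\wt u)\le C\Gamma\delta^2$. Now use \eqref{c2} again, together with $\gamma/\beta\le\Gamma^2$ and $\varphi\ge e^{-2\Gamma T}$. This yields
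\begin{equation}\label{c3}
\int_0^T\big(\|\wt u\|^2+\|\nabla\wt u\|^2+\|\wt p\|^2\big)dt\le C\Gamma^3e^{2\Gamma T}\delta^2 .
\end{equation}

Finally, test \eqref{du} with $\wt u$ and \eqref{weak} with $\wt p$. We get
\[
-\frac d{dt}\|\wt u\|^2\le2N\big(\|\nabla\wt u\|+\|\wt p\|\big)\|\wt u\|,\qquad
\frac d{dt}\|\wt p\|^2+\beta\|\nabla\wt p\|^2\le\frac1\beta\|g\|^2 .
\]
Integrate the first inequality over $(t,T)$ and the second one over $(0,t)$. By \eqref{dp} and \eqref{c3}, $\|\wt u\|_*^2+\|\wt p\|_*^2\le C\Gamma^5e^{2\Gamma T}\delta^2$. This implies \eqref{main}. $\square$

\medskip
\textbf{Corollary 4.1.} \emph{Let $\beta\le1$. In each of the cases below there is a poll with $m$ measurements, depending only on $\Omega,N,T,\beta$, such that}
\[
\|\wt u\|_*+\|\wt p\|_*\le L\big(\|\wt u(T)\|+\|\wt p(0)\|+|\M\wt u(0)|\big).
\]
\emph{Here $C=C(\Omega,N,T)$.}
\begin{enumerate}
\item[(a)] \emph{For all systems satisfying \eqref{hyp} and all admissible solutions,}
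\[
m\le e^{C/\beta},\qquad L\le\exp(e^{C/\beta}).
\]
\item[(b)] \emph{If, in addition, $\Omega$ is convex or of class $C^2$, $H=\varkappa^2(x)|\xi|^2/2$, and $|D(\varkappa^2\nabla u_i)|\le N$ for $i=1,2$, then}
\[
m\le C\beta^{-3n/2},\qquad L\le e^{C/\beta^2}.
\]
\end{enumerate}

\textbf{Proof.} In case (a) take $\Lambda=2N^2/\beta$, so that $\Gamma\le e^{C/\beta}$. In case (b) the field $b=\varkappa^2\nabla(u_1+u_2)/2$ is tangent to $\partial\Omega$ by \eqref{bc}. So we may take $b^{(2)}=0$ and $\Lambda=3N\le\lambda$, and then $\Gamma\le C\beta^{-2}$. In both cases put $h=\sqrt{\beta/\Gamma}$ and use \eqref{count} and \eqref{main}. $\square$

\medskip
\textbf{Remark 4.1.} \emph{For the polls of section 2 we have $|\M\wt u(0)|\le\|\wt u(0)\|$. Hence \eqref{main} implies the estimate of \cite[Theorem 4.1]{K}. It also follows that $\delta\le2(\|\wt u\|_*+\|\wt p\|_*)$, so the two sides of \eqref{main} are equivalent. In particular, the set of admissible equilibria with given conventional data is bi-Lipschitz equivalent to a subset of $\mathbb R^m$.}

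\medskip
\textbf{Remark 4.2.} \emph{Suppose that $\Omega$ is a cube, $H$ is as in \eqref{kl}, and $\Delta u_i$ is bounded instead of $D^2u_i$, as in \cite{K}. Then polynomially many measurements still suffice. Indeed, take $b^{(1)}=\varkappa^2\nabla e^{\beta\Delta}\bar u$ with $\bar u=(u_1+u_2)/2$. The heat kernel bounds give}
\[
|\partial_\tau\nabla e^{\tau\Delta}\bar u|\le C\tau^{-1/2},\qquad |\partial_\tau D^2e^{\tau\Delta}\bar u|\le C\tau^{-1},\qquad |D^2e^{\Delta}\bar u|\le C .
\]
\emph{Integrate the first bound over $(0,\beta)$ and the second over $(\beta,1)$. For small $\beta$ we get $|b^{(2)}|\le C\sqrt\beta$ and $|Db^{(1)}|\le C\ln(1/\beta)$. Thus $\Lambda=C\ln(1/\beta)$ is a drift bound, and $m\le\beta^{-C}$. We do not determine the best exponent in this intermediate class.}

\section{Optimality}

\textbf{Theorem 5.1.} \emph{Let $n\ge2$, $\Omega=(0,1)^n$ and $T>0$. There are numbers $c,\beta_0\in(0,1)$, depending only on $n$ and $T$, with the following property. Let $\beta<\beta_0$, and consider either of the cases}
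\[
\text{(a)}\quad m\le e^{c/\beta},\quad L=\exp(e^{c/\beta});\qquad\qquad
\text{(b)}\quad m\le c\beta^{-3n/2},\quad L=e^{c/\beta^2}.
\]
\emph{Then for every continuous map $\M:C(\overline\Omega)\to\mathbb R^m$, linear or not, there is a system \eqref{hj}--\eqref{bc} with two smooth solutions $(u^\pm,p^\pm)$ such that}
\begin{gather}
|u^\pm|,\ |\nabla u^\pm|,\ |D^2u^\pm|,\ |\nabla p^\pm|\le1,\qquad\tfrac12\le p^\pm\le2,\label{o1}\\
u^\pm(T)=0,\qquad p^\pm(0)=1,\qquad\M(u^+(0))=\M(u^-(0)),\label{o2}\\
\|p^+-p^-\|_{L_2(Q_T)}\ge L\,\|u^+(0)-u^-(0)\|>0 .\label{o3}
\end{gather}
\emph{In case (a), $H=|\xi|^2/2+b(x,t)\cdot\xi$ with a smooth field $|b|\le1$, and $F$ has Lipschitz constant at most $1$. In case (b), the system has the form \eqref{kl} with $\varkappa=1$, smooth $G$ and $K$, and $|K|,|G_y|,|G_z|\le1$.}

\medskip
These examples satisfy the conditions of the corresponding case of Corollary 4.1 with $N_0=2$ and $N=3$. By \eqref{o2}, the $m$ measurements do not give uniqueness. By \eqref{o3}, the Lipschitz constant is at least $L$ even when the whole function $u(0)$ is measured.

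\subsection{The linearized system}

Put $s=t/\beta\in[0,T_\beta]$, where $T_\beta=T/\beta$. Put $A=-\beta^2\Delta$ and $B=\beta\,b\cdot\nabla$. We first construct solutions of
\begin{equation}\label{lin}
v_s-Av+Bv=r,\qquad q_s+Aq+Bq=Av,\qquad q(0)=0,
\end{equation}
in which $r$ is dominated by $q$. All scalar functions below are smooth, and they are even and $2$-periodic in each $x_i$. The component $b_i$ is $2$-periodic, odd in $x_i$ and even in the other variables. Thus the boundary conditions hold automatically.

\medskip
\textbf{Lemma 5.1.} \emph{There are $c,\beta_0$ such that the following holds for $\beta,m,L$ as in Theorem 5.1. There exist orthonormal functions $\phi_0,\dots,\phi_m$, a number $s_*\in(1,T_\beta)$, and a smooth divergence free field $|b|\le1$, with $b=0$ in case (b). For each unit vector $a\in\mathbb R^{m+1}$ there exist a solution $(v,q,r)$ of \eqref{lin} and a function $k(x)$ with $|k|\le1$, all affine in $a$, such that:}
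\begin{enumerate}
\item[(i)] \emph{$v(0)=\sum a_i\phi_i$, $v=0$ for $s\ge s_*$, and $r=0$ outside a compact subinterval of $(1,s_*)$;}
\item[(ii)] \emph{for $1\le s\le s_*$,}
\begin{align*}
&\|q\|>0,\qquad\|r\|\le\tfrac12\|q\|&&\text{in case (a)},\\
&(k,q)>0,\qquad|r|\le\tfrac12\big(|q|+(k,q)\big)\ \text{ in }\overline\Omega&&\text{in case (b)};
\end{align*}
\item[(iii)] \emph{$\beta\int_0^{T_\beta}\|q\|^2ds\ge4L^2$.}
\end{enumerate}

\textbf{Proof.} We let a single high mode overtake the initial function. Then we lower its frequency step by step, until it is low enough to be switched off.

The construction has two parameters, an integer $j_0\ge6$ and a number $\sigma\in(0,1)$. We will first choose $j_0$ large, then $\sigma$ small, and then $c$ and $\beta_0$ small. The numbers $C$ and the constants in $O(\cdot)$ are independent of $j_0,\sigma,\beta,a$ and of the index $j$ below. The symbol $O(\cdot)$ refers to the maximum norm in $x$. Fix a smooth nonincreasing function $\chi$ which equals $1$ on $(-\infty,1/4]$ and $0$ on $[3/4,\infty)$.

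\smallskip
\emph{Step 1. The modes.} Define $J$, and $\theta_j$ for $1\le j\le J$, by
\[
\text{(a)}\quad J=\lfloor e^{\sigma T_\beta/4}\rfloor,\quad\theta_j=\sigma j;\qquad\qquad
\text{(b)}\quad J=\lfloor\sigma T_\beta/4\rfloor,\quad\theta_j=\sigma(j/J)^{1/3}.
\]
In both cases
\begin{equation}\label{th}
\sum_{j=2}^J\frac1{\theta_j}\le\frac{T_\beta}2,\qquad
\theta_j\le j\theta_j-(j-1)\theta_{j-1}\le2\theta_j,\qquad
\frac j{\theta_j}\le\max\Big(\frac1\sigma,\frac{T_\beta}4\Big).
\end{equation}
Let $l_j$ be the least integer multiple of $\pi$ with $\beta l_j\ge\sqrt{j\theta_j}$, and let $\mu_j=\beta^2l_j^2$. Then
\[
0\le\mu_j/\theta_j-j\le2\pi\beta\sqrt{j/\theta_j}+\pi^2\beta^2/\theta_j .
\]
By \eqref{th}, the right hand side tends to zero with $\beta$, uniformly in $j$. So for small $\beta$ and $j\ge6$,
\begin{equation}\label{mu}
j\theta_j\le\mu_j\le(j+\tfrac14)\theta_j,\qquad0<\mu_j-\mu_{j-1}\le3\theta_j,\qquad\mu_{j-1}\ge\mu_j/2 .
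\end{equation}
For $j_0\le j\le J$, put $e_j=\cos(l_jx_1)$ if $j$ is odd and $e_j=\cos(l_jx_2)$ if $j$ is even. These functions are orthogonal, $\|e_j\|^2=1/2$, and $Ae_j=\mu_je_j$.

Consider the functions $2^{n/2}\prod_{i=1}^n\cos(\pi\iota_ix_i)$, with integers $\iota_i\ge1$, whose eigenvalues for $A$ lie in $[\mu_J/4,\mu_J/2]$. Their number is comparable to $(\mu_J/\beta^2)^{n/2}$. Since $\mu_J\ge\sigma J$, it exceeds $m$ when $c$ and $\beta$ are small. Let $\phi_0,\dots,\phi_m$ be distinct functions of this kind, with eigenvalues $\nu_0,\dots,\nu_m$. They are orthogonal to all $e_j$, because $n\ge2$. Also $\sum|a_i||\phi_i|\le M_0:=2^{n/2}\sqrt{m+1}$. As $\beta\to0$ we have $\mu_J\to\infty$, while $J$ and $M_0$ are bounded by a fixed power of $\mu_J$. Put
\[
k=\eta_0\sum_{i=0}^ma_i\phi_i+\sum_{j=j_0}^J\eta_je_j,\qquad\eta_0=\frac1{JM_0},\qquad\eta_j=\frac16\,j^{-2/3}J^{-1/3}.
\]
Then
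\begin{equation}\label{k}
|k|\le\frac1J+\frac12\le1,\qquad\|k\|\le CJ^{-1/3},\qquad\text{and in case (b)}\quad\frac{\theta_j}j=6\sigma\eta_j .
\end{equation}

\smallskip
\emph{Step 2. The interval $0\le s\le6$.} Here $b=0$. With $\mu=\mu_J$, put
\[
\Psi=\chi(s-5)\sum_{i=0}^ma_i\frac{\sinh(\nu_is)}{\nu_i}\phi_i+\big(1-\chi(s-1)\big)\frac{e^{\mu(s-2)}}\mu\,e_J .
\]
The functions $v=\Psi_s+A\Psi$, $q=A\Psi$ and $r=\Psi_{ss}-A^2\Psi$ satisfy \eqref{lin}, and $v(0)=\sum a_i\phi_i$. On $[1,6]$,
\[
(k,q)=\eta_0\,\chi(s-5)\sum a_i^2\sinh(\nu_is)+\tfrac12\eta_J\big(1-\chi(s-1)\big)e^{\mu(s-2)}>0 .
\]
The function $r$ is supported inside the intervals $(1,2)$ and $(5,6)$. There we have
\begin{align*}
&|r|\le C,&&(k,q)\ge\eta_0\sinh(\mu/4)&&\text{on }[1,2],\\
&|r|\le CM_0e^{\mu s/2},&&(k,q)\ge\tfrac12\eta_Je^{\mu/2}e^{\mu s/2}&&\text{on }[5,6].
\end{align*}
The numbers $M_0$, $1/\eta_0$ and $1/\eta_J$ grow at most polynomially in $\mu$. Hence $|r|\le\frac12(k,q)\le\frac12\|q\|$ for small $\beta$. This proves (ii) on $[1,6]$ in both cases. Near $s=6$ we have $v=\rho e_J$ and $q=\frac12\rho e_J$, where $\rho=2e^{\mu(s-2)}$.

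\smallskip
\emph{Step 3. The passage from $e_j$ to $e_{j-1}$.} For $j=J,J-1,\dots,j_0+1$ we use consecutive intervals of lengths $1/\theta_j$. Consider one of them. Let $\tau$ be the time elapsed in it, and write $\theta=\theta_j$. Assume that $j$ is odd; for even $j$, interchange the first two coordinates. Put $X=l_jx_1$, $Y=l_{j-1}x_2$, $\alpha=\frac\pi2(1-\chi(\theta\tau))$ and
\begin{align*}
w&=\cos\alpha\cos X+\sin\alpha\cos Y,& w^\perp&=\cos\alpha\cos Y-\sin\alpha\cos X,\\
\bar\mu&=\mu_j\cos^2\alpha+\mu_{j-1}\sin^2\alpha,&\omega&=\alpha'+(\mu_j-\mu_{j-1})\sin\alpha\cos\alpha .
\end{align*}
By \eqref{mu}, $\alpha',\omega=O(\theta)$ and $\omega',\bar\mu'=O(\theta^2)$. Continue $\rho$ by the equation $\rho'=\bar\mu\rho$. Direct differentiation gives
\begin{equation}\label{rot}
(\partial_s-A)(\rho w)=\rho\,\omega\,w^\perp .
\end{equation}
We cancel the right hand side by an operator $\mathcal T$. Denote by $E_1,\dots,E_4$ the functions
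\[
\cos3X,\qquad\cos3Y,\qquad\cos2X\cos Y,\qquad\cos X\cos2Y .
\]

In case (a), let $\mathcal T=B$, where
\[
b=\frac{2\omega}\beta\Big(\frac{\sin X\cos Y}{l_j},\ -\frac{\cos X\sin Y}{l_{j-1}},\ 0,\dots,0\Big).
\]
Then $\nabla\cdot b=0$, $|b|\le C\theta/\sqrt{\mu_j}\le C\sqrt\sigma$, and
\[
B\cos X=-\omega(1-\cos2X)\cos Y,\qquad B\cos Y=\omega(1-\cos2Y)\cos X .
\]

In case (b), let $b=0$, and let $\mathcal T$ be multiplication by
\[
V=2\omega\big(\sin2\alpha\,(\cos2X-\cos2Y)-\cos2\alpha\cos X\cos Y\big)=O(\theta).
\]
Modulo the span of the $E_i$,
\[
V\cos X\equiv\omega(\sin2\alpha\cos X-\cos2\alpha\cos Y),\qquad
V\cos Y\equiv-\omega(\cos2\alpha\cos X+\sin2\alpha\cos Y).
\]

In both cases it follows that
\begin{equation}\label{Tw}
\mathcal Tw=-\omega w^\perp+\sum_{i=1}^4d_i(s)E_i,\qquad d_i=O(\theta),\quad d_i'=O(\theta^2),\quad\mathcal TE_i=O(\theta).
\end{equation}
By \eqref{mu}, $AE_i=\zeta_iE_i$ with $3\mu_j\le\zeta_i\le9\mu_j$. Thus $\zeta_i-\bar\mu\ge2\mu_j\ge2j\theta$. Define
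\[
R=\sum_{i=1}^4\frac{d_i}{\zeta_i-\bar\mu}E_i,\qquad v=\rho(w+R).
\]
Then $R=O(1/j)$, $AR=O(\theta)$, and $R_s,\mathcal TR=O(\theta/j)$. By \eqref{rot} and \eqref{Tw},
\begin{equation}\label{res}
v_s-Av+\mathcal Tv=\rho(R_s+\mathcal TR)=O(\rho\theta/j).
\end{equation}
The functions $\omega$, $d_i$, $R$ and $b$ vanish near both ends of the interval. So $v$ and $b$ are smooth across the junctions. For $s\ge6$ we define $q$ and $r$ by \eqref{lin}.

\smallskip
\emph{Step 4. The function $q$ on the intervals of Step 3.} Put $Z=q-\frac12\rho w$. Then $Z=0$ at $s=6$. By \eqref{rot} and $\rho'\ge\rho j\theta/2$,
\[
Z_s+AZ+BZ=\rho\big(AR-\tfrac12\omega w^\perp-\tfrac12Bw\big)=O(\rho\theta)=O(\rho'/j).
\]
The earlier intervals have larger indices. Hence the maximum principle gives $Z=O(\rho/j)$ on the interval with index $j$. By \eqref{k}, $|(k,Z)|\le Cj^{-1/3}\eta_j\rho$. On the other hand, $\|w\|=2^{-1/2}$ and $(k,w)\ge\eta_j/2$. So for large $j_0$,
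\[
\|q\|\ge\rho/4,\qquad(k,q)\ge\eta_j\rho/8 .
\]
In case (a), $\theta/j=\sigma$, and \eqref{res} gives
\begin{equation}\label{ra}
\|r\|\le C\sigma\rho\le C\sigma\|q\| .
\end{equation}
In case (b), $v=2q+O(\rho/j)$, and \eqref{res} gives $r=-2Vq+O(\rho\theta/j)$. Since $\theta\le\sigma$ and $\theta/j=6\sigma\eta_j$,
\begin{equation}\label{rb}
|r|\le C\sigma\big(|q|+(k,q)\big).
\end{equation}

\smallskip
\emph{Step 5. Switching off the last mode.} Let $\rho_*$ be the value of $\rho$ at the end of Step 3, and let $\tau$ be the time elapsed since then. Put $\mu=\mu_{j_0}$, $b=0$ and
\[
v=\rho_*\,\chi(\mu\tau)\,e^{\mu\tau}e_{j_0}.
\]
Let $s_*$ correspond to $\tau=1/\mu\le1/\theta_{j_0}$. By \eqref{th}, $s_*\le6+T_\beta/2<T_\beta$. We have $|r|\le C\mu\rho_*$, and (i) holds.

Write $q=f(\tau)e_{j_0}+Z$, where
\[
f'+\mu f=\mu\rho_*\chi(\mu\tau)e^{\mu\tau}\ge0,\qquad f(0)=\rho_*/2,\qquad Z_s+AZ=0 .
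\]
For $\tau\le1/\mu$ we get $f\ge\rho_*/6$. Also $Z=O(\rho_*/j_0)$, by Step 4 and the maximum principle. As in Step 4, for large $j_0$,
\begin{equation}\label{qend}
\|q\|\ge\rho_*/10,\qquad(k,q)\ge\eta_{j_0}\rho_*/20 .
\end{equation}
We now fix $j_0$. By \eqref{mu} and \eqref{k}, $\mu\le2j_0^2\sigma$ in case (a), and $\mu\le12j_0^2\sigma\eta_{j_0}$ in case (b). Hence \eqref{ra} and \eqref{rb} hold on this last interval too, with $Cj_0^2$ in place of $C$. Fix $\sigma$ so small that (ii) holds, $|b|\le1$ and $\mu\le1$.

Finally, on the interval with index $j$ the function $\rho$ is multiplied by at least $e^{j/2}$. So $\rho_*\ge e^{J^2/5}$ for small $\beta$. By \eqref{qend} and $1/\mu\ge1$,
\[
\beta\int_0^{T_\beta}\|q\|^2ds\ge\frac\beta{100}\,e^{2J^2/5}.
\]
By the definition of $J$, this gives (iii) when $c$ and $\beta_0$ are small. $\square$

\subsection{The nonlinear system}

\textbf{Proof of Theorem 5.1.} Take the functions of Lemma 5.1 and regard them as functions of $t=\beta s$. Put $H=|\xi|^2/2+b\cdot\xi$. Let $\varepsilon>0$ be small. From now on the constants in $O(\cdot)$ may depend on $\beta$, but not on $\varepsilon$ or on the unit vector $a$. Using the Hopf--Cole substitution, define
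\[
u^\pm=2\beta\ln\Big(1\pm\frac{\varepsilon v}2\Big),\qquad g^\pm=\mp\frac{\varepsilon r}{1\pm\varepsilon v/2}.
\]
The first equation of \eqref{lin} gives
\begin{equation}\label{hc}
u^\pm_t+\beta\Delta u^\pm+H(x,t,\nabla u^\pm)+g^\pm=0,\qquad u^\pm(T)=0 .
\end{equation}
Let $p^\pm$ be the periodic solution of the linear equation \eqref{fp} with $u=u^\pm$ and $p^\pm(0)=1$. It is smooth and even in each $x_i$, so \eqref{bc} holds. We have $\nabla\cdot b=0$ and $u^\pm=\pm\varepsilon\beta v+O(\varepsilon^2)$. By the second equation of \eqref{lin}, the function $p^\pm-1\mp\varepsilon q$ therefore solves the same linear equation with zero initial value and with a source which is $O(\varepsilon^2)$ together with its derivatives. Hence
\[
p^\pm=1\pm\varepsilon q+O(\varepsilon^2)\quad\text{in }C^1(\overline Q_T).
\]
This gives \eqref{o1} for small $\varepsilon$. It also gives \eqref{o3}, by (iii) and the relation $\|u^+(0)-u^-(0)\|=2\varepsilon\beta+O(\varepsilon^2)$.

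We now construct one interaction which takes the value $g^\pm$ at $p^\pm$. Put
\[
\wt g=g^+-g^-=-2\varepsilon r+O(\varepsilon^2),\qquad\wt p=p^+-p^-=2\varepsilon q+O(\varepsilon^2),\qquad\wt y=(k,\wt p).
\]
By compactness, the positive quantities in (ii) are bounded away from zero uniformly in $a$ and in $s\in[1,s_*]$. So we can fix one small $\varepsilon$ such that, for all $a$ and all $t\in[\beta,\beta s_*]$,
\begin{align*}
&\|\wt p\|>0,\qquad\|\wt g\|\le\|\wt p\|&&\text{in case (a)},\\
&\wt y>0,\qquad|\wt g|\le\tfrac23\big(|\wt p|+\wt y\big)\le\sqrt{\wt p^{\,2}+\wt y^{\,2}}&&\text{in case (b)}.
\end{align*}
In case (a), define
\[
F(t,p)=g^-+\wt g\,\frac{(\wt p,\ p-p^-)}{\|\wt p\|^2}.
\]
In case (b), define $K(x,y)=k(y)$ and
\[
G(x,t,y,z)=g^-+\wt g\,\frac{\wt y\,\big(y-(k,p^-)\big)+\wt p\,(z-p^-)}{\wt y^{\,2}+\wt p^{\,2}} .
\]
Extend $F$ and $G$ by zero for $t\notin[\beta,\beta s_*]$. The extensions are smooth, because $g^\pm$ vanish near the ends of that interval by (i). The Lipschitz bounds in the theorem follow from the preceding inequalities. In both cases $F(t,p^\pm(t))=g^\pm(t)$. So by \eqref{hc}, the pairs $(u^\pm,p^\pm)$ solve the same system \eqref{hj}--\eqref{bc}.

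It remains to choose $a$. We have $u^\pm(0)=U(\pm a)$, where
\[
U(a)=2\beta\ln\Big(1+\frac\varepsilon2\sum_{i=0}^ma_i\phi_i\Big).
\]
The map $a\mapsto\M(U(a))$ is continuous from the unit sphere of $\mathbb R^{m+1}$ to $\mathbb R^m$. By the Borsuk--Ulam theorem it takes equal values at some points $a$ and $-a$. For this $a$, \eqref{o2} holds. $\square$

\begin{thebibliography}{99}
\small

\bibitem{AS} G.S. Alberti and M. Santacesaria, Infinite-dimensional inverse problems with finite measurements, \emph{Arch. Ration. Mech. Anal.}, 243 (2022), 1--31.

\bibitem{BF} M. Bardi and M. Fischer, On non-uniqueness and uniqueness of solutions in finite-horizon mean field games, \emph{ESAIM Control Optim. Calc. Var.}, 25 (2019), 44.

\bibitem{Be} M. Bebendorf, A note on the Poincar\'e inequality for convex domains, \emph{Z. Anal. Anwend.}, 22 (2003), 751--756.

\bibitem{BC} A. Briani and P. Cardaliaguet, Stable solutions in potential mean field game systems, \emph{arXiv}:1612.01877.

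\bibitem{Ci} M. Cirant, On the existence of oscillating solutions in non-monotone mean-field games, \emph{arXiv}:1711.08047.

\bibitem{CJT} B. Cockburn, D.A. Jones and E.S. Titi, Estimating the number of asymptotic degrees of freedom for nonlinear dissipative systems, \emph{Math. Comp.}, 66 (1997), 1073--1087.

\bibitem{DHM} R. DeVore, R. Howard and C. Micchelli, Optimal nonlinear approximation, \emph{Manuscripta Math.}, 63 (1989), 469--478.

\bibitem{FK} N.D. Filonov and S.T. Krymskii, On the Landis conjecture in a cylinder, \emph{arXiv}:2311.14491.

\bibitem{FP} C. Foias and G. Prodi, Sur le comportement global des solutions non-stationnaires des \'equations de Navier--Stokes en dimension 2, \emph{Rend. Sem. Mat. Univ. Padova}, 39 (1967), 1--34.

\bibitem{HMC} M. Huang, R.P. Malham\'e and P.E. Caines, Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle, \emph{Commun. Inf. Syst.}, 6 (2006), 221--251.

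\bibitem{ILY} O. Imanuvilov, H. Liu and M. Yamamoto, Lipschitz stability for determination of states and inverse source problem for the mean field game equations, \emph{Inverse Probl. Imaging}, 18 (2024); \emph{arXiv}:2304.06673.

\bibitem{K} M.V. Klibanov, The mean field games system: Carleman estimates, Lipschitz stability and uniqueness, \emph{arXiv}:2303.03928.

\bibitem{KA} M.V. Klibanov and Yu. Averboukh, Lipschitz stability estimate and uniqueness in the retrospective analysis for the mean field games system via two Carleman estimates, \emph{SIAM J. Math. Anal.}, 56 (2024), 616--636.

\bibitem{KLL} M.V. Klibanov, J. Li and H. Liu, H\"older stability and uniqueness for the mean field games system via Carleman estimates, \emph{Stud. Appl. Math.}, 151 (2023), 1447--1470.

\bibitem{KLP} S. Krymskii, A. Logunov and F. Pagano, Eigenfunctions with double exponential rate of localization, \emph{arXiv}:2501.15354.

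\bibitem{LL} J.-M. Lasry and P.-L. Lions, Mean field games, \emph{Jpn. J. Math.}, 2 (2007), 229--260.

\bibitem{LM} J.-L. Lions and B. Malgrange, Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques, \emph{Math. Scand.}, 8 (1960), 277--286.

\bibitem{LY} H. Liu and M. Yamamoto, Stability in determination of states for the mean field game equations, \emph{arXiv}:2304.05896.

\bibitem{Me} V.Z. Meshkov, On the possible rate of decay at infinity of solutions of second order partial differential equations, \emph{Math. USSR-Sb.}, 72 (1992), 343--361.

\bibitem{MD} C.J. Miles and C.R. Doering, Diffusion-limited mixing by incompressible flows, \emph{Nonlinearity}, 31 (2018), 2346--2359.

\bibitem{Po} C.-C. Poon, Unique continuation for parabolic equations, \emph{Comm. Partial Differential Equations}, 21 (1996), 521--539.

\bibitem{R} K. Rowan, Superexponential dissipation enhancement on $\mathbb T^d$, \emph{arXiv}:2509.02081.

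\end{thebibliography}
\end{document}
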